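# A short proof of associativity and the pentagon identity for fusion products of $C_1$-cofinite modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary vertex operator algebra, we give a short proof that products and iterates of intertwining operators among $C_1$-cofinite $\mathbb N$-gradable modules converge, that they define an associativity isomorphism of fusion products, and that this isomorphism satisfies the pentagon identity. All three statements follow from one bijection, which describes a correlation function when two adjacent points collide. The analytic input is the Frobenius recursion in one variable.

## 1. Introduction

### 1.1 Setting

Let $V=\bigoplus_{d\in\mathbb Z}V_d$ be any vertex operator algebra. A *module* is a weak $V$-module with an $\mathbb N$-grading such that $|v_la|=|a|+d-l-1$ for $v\in V_d$, where $|a|$ denotes the degree. Homomorphisms need not preserve degrees. Let $\mathcal C$ be the category of modules $A$ in which
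$$C_1(A)=\operatorname{span}\{v_{-1}a: a\in A,\ v\in V_d,\ d\ge1\}$$
has finite codimension.

For a vector space $U$, let $U\langle z\rangle$ be the space of *log series*: finite sums of terms $z^s(\log z)^\kappa u(z)$ with $s\in\mathbb C$, $\kappa\in\mathbb N$ and $u\in U[[z]]$. A convergent scalar log series is determined by its sum on any interval $(0,\varepsilon)$, since its terms can be separated by analytic continuation around $0$.

An *intertwining operator* is a linear map $\mathcal Y:A\otimes B\to M\langle z\rangle$, with bounded powers of $\log z$, that satisfies $\mathcal Y(L_{-1}a,z)=\partial_z\mathcal Y(a,z)$ and the Jacobi identity
$$
\sum_{j\ge0}\tbinom kj(-z)^jv_{k+l-j}\mathcal Y(a,z)b
=\sum_{j\ge0}\tbinom lj z^{l-j}\mathcal Y(v_{k+j}a,z)b
+\sum_{j\ge0}\tbinom kj(-z)^{k-j}\mathcal Y(a,z)v_{l+j}b
\tag{1}
$$
for all $v\in V$ and $k,l\in\mathbb Z$.

We import only the following background facts, which the statement of the theorem already presupposes. See [M1, Main Theorem and §§3–4] for the first two and [HLZ, Part II] for the third.

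* **(F1)** Each $W\in\mathcal C$ is the direct sum of its generalized $L_0$-eigenspaces, called *weight spaces*. They are finite-dimensional, and the weights lie in finitely many sets $\lambda+\mathbb N$. We grade $W$ so that each graded piece is a finite sum of weight spaces, and write $W'$ for the graded dual.
* **(F2)** For $A,B\in\mathcal C$ there is a module $A\boxtimes B\in\mathcal C$, spanned by the coefficients of an intertwining operator $\mathcal Y$ on $A\otimes B$. Every intertwining operator from $A\otimes B$ to any module $M$ equals $\varphi\circ\mathcal Y$ for a unique homomorphism $\varphi:A\boxtimes B\to M$.
* **(F3)** For weight vectors $a,b$, the coefficient of $z^s(\log z)^\kappa$ in $\mathcal Y(a,z)b$ has weight $\operatorname{wt}a+\operatorname{wt}b+s$.

We abbreviate $A\boxtimes B$ to $AB$ and write $\mathcal Y$ for each of the universal operators.

**Theorem 1.** *Let $A,B,C,D\in\mathcal C$, and let $a\in A$, $b\in B$, $c\in C$.*

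**(i)** *For $\theta\in(A(BC))'$ and $\theta'\in((AB)C)'$, the series*
$$\langle\theta,\mathcal Y(a,x)\mathcal Y(b,y)c\rangle
\quad\text{and}\quad
\langle\theta',\mathcal Y(\mathcal Y(a,x-y)b,y)c\rangle$$
*converge locally normally on $0<|y|<|x|$ and on $0<|x-y|<|y|$, respectively. So do the coefficients of all powers of the logarithms.*

**(ii)** *There is a unique isomorphism $\alpha_{A,B,C}:(AB)C\to A(BC)$ such that, for all $\theta,a,b,c$,*
$$
\langle\theta,\mathcal Y(a,x)\mathcal Y(b,y)c\rangle
=\langle\theta,\alpha_{A,B,C}\,\mathcal Y(\mathcal Y(a,x-y)b,y)c\rangle
\tag{2}
$$
*on $0<|x-y|<|y|<|x|$. Here $\log x$ is any logarithm of $x$, $\operatorname{Log}$ is the principal value, and*
$$
\log y=\log x+\operatorname{Log}(y/x),\qquad
\log(x-y)=\log x+\operatorname{Log}(1-y/x).
\tag{3}
$$
*The isomorphism is natural in $A,B,C$.*

**(iii)** *The pentagon identity holds:*
$$(1_A\boxtimes\alpha_{B,C,D})\,\alpha_{A,BC,D}\,(\alpha_{A,B,C}\boxtimes1_D)=\alpha_{A,B,CD}\,\alpha_{AB,C,D}.$$

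**Remark on branches.** Miyamoto [M2] states (2) with principal logarithms on the set $\mathcal D^2$ obtained by also requiring $x,y,x-y\notin\mathbb R_{\le0}$. Principal logarithms satisfy (3) on the component of $\mathcal D^2$ containing the positive real points, so there (ii) is exactly his statement.

On the whole of $\mathcal D^2$ the branches must be matched as in (3). For example, let $V$ be the Heisenberg algebra, let $B=V$, and let $A,C$ be Fock modules whose momenta have product $1/2$. For suitable vectors the left side of (2) is $x^{1/2}$. Fix $y=-1-i/10$ and let $x$ cross the real axis at $-11/10$. The principal value of $x^{1/2}$ jumps, whereas the principal value of every iterate is continuous there.

### 1.2 Previous proofs

Theorem 1 is [M2, Corollary 3.3, Theorems 4.1 and 5.1]. The proof there uses Fuchsian systems, their Levelt normal forms, and a theory of local intertwining operators. It verifies the axioms of an intermediate module by explicit mode computations. The inverse of $\alpha$ and the convergence of five-point functions are left to analogous arguments.

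The strongest known result is due to Huang [H3]: $\mathcal C$ is a vertex tensor category, and hence braided, even for Möbius vertex algebras. His proof generalizes the eight-part theory of Huang, Lepowsky and Zhang [HLZ] and then verifies its hypotheses. The case where $\mathcal C$ is closed under contragredients had been obtained from [HLZ] in [CJORY, CY, Mc].

Moriwaki [Mo] uses differential systems in several variables to construct a pseudo-braided structure on $C_1$-cofinite modules with finitely generated contragredients. He shows that tensor products represent it when $V$ is rational and $C_2$-cofinite.

### 1.3 What is new

The contribution of this paper is the proof, which makes four simplifications.

1. One bijection (Theorem 2) treats products and iterates together. It yields $\alpha$ and its inverse at once, without the tensor category theory of [HLZ].
2. Correlation functions satisfy an equation $\chi(z\partial_z)\mathbf G=zH\mathbf G$, where $\chi$ is a *scalar* polynomial depending only on the two colliding modules. One recursion then gives convergence, expansions, and uniform bounds on exponents and logarithms. No normal forms are needed.
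3. The axioms of the intermediate module follow by cancelling a polynomial (Lemma 3).
4. The pentagon reduces to rearranging double series, whose absolute convergence follows from the one-variable result (Lemma 5).

Several ideas are borrowed. Reduction modulo $C_1$ is due to Nahm [N] and Huang [H2]. Building the intermediate module from expansion coefficients comes from [H1, M2]. Miyamoto [M2] observed that the exponents are controlled by the two colliding modules. Comparing different bracketings with one space of conformal blocks is the approach of [KL, NT, Mo]. Lemma 3 adapts a standard cancellation argument from formal calculus (compare [DL, Chapter 11]).

## 2. Correlators and collisions

Let $\Delta_n=\{z_1>\dots>z_n=0\}\subset\mathbb R^n$. Let $\mathcal O_n$ be the ring of complex-valued real-analytic functions on $\Delta_n$, so that $\mathcal O_1=\mathbb C$. Fix $A_1,\dots,A_n,W\in\mathcal C$.

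For $v\in V$ and $g(t)=\prod_j(t-z_j)^{k_j}$ with $k_j\in\mathbb Z$, define an operator $v[g]$ on $A_1\otimes\dots\otimes A_n\otimes W'$ as the sum of the following terms:

* for each $j$, the operator $\sum_lc_lv_l$ on $A_j$, where $\sum_lc_l(t-z_j)^l$ is the Laurent expansion of $g$ at $z_j$;
* the operator $-\sum_lc_lv_l^*$ on $W'$, where $\sum_lc_lt^l$ is the expansion of $g$ at $\infty$ and $v_l^*$ is the transpose of $v_l$.

These sums are finite on each vector. Their coefficients are functions of the $z_j$, and we extend linear maps linearly over such functions.

A *correlator* is a linear map $F:A_1\otimes\dots\otimes A_n\otimes W'\to\mathcal O_n$ such that, for all $\xi$,
$$F(v[g]\xi)=0\quad\text{for all }v,g,\tag{W}$$
$$\partial_{z_j}F(\xi)=F(L_{-1}^{(j)}\xi)\quad\text{for }j<n.\tag{D}$$
Here $L_{-1}^{(j)}$ acts on $A_j$. We write $\operatorname{Cor}(A_1,\dots,A_n;W)$ for the space of correlators.

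For $n=1$, a correlator is a map $A_1\to(W')^*$ commuting with all modes. It commutes with $L_0$, so by (F1) it takes values in $W$. Thus
$$\operatorname{Cor}(A_1;W)=\operatorname{Hom}_V(A_1,W).\tag{4}$$

Now fix $i<n$. Until the end of §4 we use the following notation.

* $A=A_i$, $B=A_{i+1}$, $x=z_i$, $y=z_{i+1}$ and $z=x-y$. The other points $z_j$ are called *spectators*.
* $p\in\Delta_{n-1}$ is the configuration with $x$ deleted. We use $(z,p)$ as coordinates on $\Delta_n$.
* $X\supset\Delta_{n-1}$ is the space of configurations of $n-1$ distinct complex points, the last being $0$. For $p\in X$, $\rho(p)\in(0,\infty]$ is the distance from $y$ to the nearest spectator.
* $E$ is the tensor product of $W'$ and the spectator modules, and $v[g]_E$ is the part of $v[g]$ acting on $E$. The subspace $E_N$ is obtained by restricting $W'$ to degrees at most $N$.
* $R$ is the $\mathbb C$-algebra generated by the $z_j$ and the inverses of all their pairwise differences *except* $\pm(x-y)$.

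Each element of $R$ has a Taylor series in $z$ that converges for $|z|<\rho(p)$. Its coefficients are *regular*, meaning rational in $p$ with no poles on $X$. Hence (W) and (D) also make sense for maps with values in $\mathcal O_{n-1}\langle z\rangle$.

Call a log series in $z$ *good* if its coefficients are regular and it converges locally normally for $p\in X$, $0<|z|<\rho(p)$.

**Theorem 2.** *There is a bijection, natural in all the modules,*
$$\sigma_i:\operatorname{Cor}(\dots,A\boxtimes B,\dots;W)\longrightarrow\operatorname{Cor}(\dots,A,B,\dots;W),$$
*determined on $0<z<\rho(p)$ by*
$$(\sigma_if)(a\otimes b\otimes e)=f(\mathcal Y(a,z)b\otimes e).$$
*Moreover, for given $f,a,b,e$ there are finitely many good series $\Psi_\mu$ and vectors $\eta_\mu\in(A\boxtimes B)\otimes E$ such that, as log series in $z$,*
$$f(\mathcal Y(a,z)b\otimes e)=\sum_\mu\Psi_\mu(z,p)\,f(\eta_\mu)(p).\tag{5}$$

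## 3. Four lemmas

### The differential equation

**Lemma 1.** *There is a nonconstant monic polynomial $\chi$ over $\mathbb C$, depending only on $A$ and $B$, with the following property. Let $F$ be a linear map from $A\otimes B\otimes E$ to $\mathcal O_n$ or to $\mathcal O_{n-1}\langle z\rangle$ that satisfies* (W) *and* (D)*. Put*
$$G(a\otimes b\otimes e)=z^{|a|+|b|}F(a\otimes b\otimes e).$$
*For each $N$, the $R$-span $\mathcal L$ of $G(A\otimes B\otimes E_N)$ has finitely many generators $G(\xi_1),\dots,G(\xi_r)$, and their column $\mathbf G$ satisfies*
$$\chi(z\partial_z)\,\mathbf G=zH\,\mathbf G\qquad\text{for some }H\in M_r(R).\tag{6}$$

*Proof.* Let $v\in V_d$ with $d\ge1$, and let $\xi=a\otimes b\otimes e$ be a tensor of homogeneous vectors with $e\in E_N$. Apply (W) with $g=(t-x)^{-1}$ and with $g=(t-y)^{-1}$, and multiply by $z^{|a|+|b|+d}$. This gives
$$
\begin{aligned}
G\Big(\Big[v_{-1}a\otimes b-\sum_{j\ge0}a\otimes v_jb\Big]\otimes e\Big)&=-z^d\,G\big(a\otimes b\otimes v[(t-x)^{-1}]_E\,e\big),\\
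G\Big(\Big[a\otimes v_{-1}b+\sum_{j\ge0}(-1)^jv_ja\otimes b\Big]\otimes e\Big)&=-z^d\,G\big(a\otimes b\otimes v[(t-y)^{-1}]_E\,e\big).
\end{aligned}
\tag{7}
$$

For a spectator $w$, apply (W) with $g=(t-y)^{d-1}(t-w)^{-1}$, and multiply by $z^{|a|+|b|}$. The $j$-th Taylor coefficients of this $g$ at $x$ and at $y$ lie in $z^{d-1-j}R$, and $v_j$ changes degrees by $d-1-j$. So we obtain a relation among values of $G$ with coefficients in $R$. In it, $v_{-1}$ acts at $w$ with coefficient $(w-y)^{d-1}$, a unit of $R$.

Thus, whichever of $A_1,\dots,A_n$ the mode $v_{-1}$ acts on, $G(v_{-1}\xi)$ is an $R$-linear combination of terms of two kinds:

* $G(v_j\xi)$ with $j\ge0$, where $v_j$ acts on one of $A_1,\dots,A_n$;
* $G(v_j^*\xi)$ with $j\le d-2$, where $v_j^*$ acts on $W'$ and lowers its degree.

All these arguments lie in $A\otimes B\otimes E_N$ and have smaller total degree in $A_1\otimes\dots\otimes A_n$ than $v_{-1}\xi$. Each $A_j$ agrees with $C_1(A_j)$ in large degrees. By induction, $\mathcal L$ is generated by the values of $G$ on tensors of bounded total degree. These tensors span a finite-dimensional space.

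Define $T(a\otimes b)=L_{-1}a\otimes b+(|a|+|b|)\,a\otimes b$. By (D),
$$z\partial_z\,G=G\circ(T\otimes1).$$
Hence $z\partial_z$ preserves $\mathcal L$ and $z\mathcal L$. Let $J\subset A\otimes B$ be the smallest $T$-stable subspace containing all the bracketed vectors on the left of (7). The right sides of (7) lie in $z\mathcal L$, so $G(J\otimes E_N)\subset z\mathcal L$.

The same induction on degree shows that $J$ has finite codimension. Choose a nonconstant monic $\chi$ such that $\chi(T)$ vanishes on $(A\otimes B)/J$. This choice involves only $A$ and $B$. Then $\chi(z\partial_z)G(\xi)\in z\mathcal L$ for every $\xi\in A\otimes B\otimes E_N$, which gives (6). ∎

Put $q=\deg\chi$ and $S=\{\text{roots of }\chi\}+\mathbb N$. The next lemma is the method of Frobenius, with parameters.

**Lemma 2.** *Equation* (6) *has $qr$ good solutions $\Phi_\mu$, involving only terms $z^s(\log z)^\kappa$ with $s\in S$ and $\kappa<q$, with the following properties.*

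(a) *Every solution $\mathbf G\in\mathcal O_{n-1}\langle z\rangle^r$ equals $\sum c_\mu\Phi_\mu$, where each $c_\mu$ is a coefficient of an entry of $\mathbf G$.*

(b) *Every solution $\mathbf G\in\mathcal O_n^r$ equals $\sum c_\mu\Phi_\mu$ on $0<z<\rho(p)$, with $c_\mu\in\mathcal O_{n-1}$.*

*Proof.* Write $zH=\sum_{m\ge1}H_mz^m$ and $\mathbf G=\sum_sz^sG_s(\ell)$, where $G_s$ is a polynomial in $\ell=\log z$. Then (6) reads
$$\chi(s+\partial_\ell)\,G_s=\sum_{m\ge1}H_mG_{s-m}.$$
Let $\nu_s\ge0$ be the multiplicity of $s$ as a root of $\chi$. The operator $\chi(s+\partial_\ell)$ is $\partial_\ell^{\nu_s}$ times an invertible operator that preserves the degree of polynomials. So the coefficients of $1,\ell,\dots,\ell^{\nu_s-1}$ in $G_s$ are free, and the earlier terms determine the others.

There are $qr$ free scalar coefficients in all. Induction gives $G_s=0$ for $s\notin S$, and $\deg G_s<\sum_{m\ge0}\nu_{s-m}\le q$. Let $\Phi_\mu$ be the solution whose $\mu$-th free coefficient is $1$ and whose other free coefficients are $0$. Its coefficients are regular, and (a) holds.

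To prove convergence of $\mathbf G=\Phi_\mu$, take a compact set $K\subset X$ and $0<\varepsilon<\min_K\rho$. Cauchy's estimate gives $\sup_K\|H_m\|=O(\varepsilon^{-m})$. On polynomials of degree less than $q$, the norm of $\chi(s+\partial_\ell)^{-1}$ tends to $0$ as $|s|\to\infty$. So for any $\delta>0$, the numbers $\gamma_s=\varepsilon^{\operatorname{Re}s}\sup_K\|G_s\|$ satisfy
$$\gamma_s\le\delta\sum_{m\ge1}\gamma_{s-m}$$
for all but finitely many $s\in S$. Hence $\gamma_s=O((1+\delta)^{\operatorname{Re}s})$. Since $K,\varepsilon,\delta$ are arbitrary, $\Phi_\mu$ is good.

For fixed $p$, the sums of the $\Phi_\mu$ are linearly independent. They therefore form a basis of the $qr$-dimensional solution space of (6) on $0<z<\rho(p)$. This gives the expansion in (b). The $c_\mu$ are analytic in $p$ by Cramer's rule, applied to the $z$-derivatives of order less than $q$ at a fixed small $z$. ∎

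### The algebra

**Lemma 3.** *Let $M$ be a vector space with a linear map $v\mapsto Y_M(v,t)=\sum_l v_lt^{-l-1}$ from $V$ to $\operatorname{Hom}(M,M((t)))$. Suppose that a linear map $\mathcal Z:A\otimes B\to M\langle z\rangle$ satisfies* (1) *and that its coefficients span $M$. Then $M$ is a weak $V$-module.*

*Proof.* If $k\ge0$ and $v_ja=0$ for all $j\ge k$, then (1) says
$$(t-z)^k\,Y_M(v,t)\mathcal Z(a,z)=(t-z)^k\,\mathcal Z(a,z)Y_B(v,t).\tag{8}$$
Taking $v=\mathbf 1$ and $k=0$ gives $Y_M(\mathbf 1,t)=1$.

The Jacobi identity for $M$ is the vanishing, for all $u,v\in V$ and $m\in\mathbb Z$, of
$$
\begin{aligned}
K_M={}&(t_1-t_2)^mY_M(u,t_1)Y_M(v,t_2)-(-t_2+t_1)^mY_M(v,t_2)Y_M(u,t_1)\\
&-\sum_{j\ge0}\sum_{l\in\mathbb Z}\tbinom lj\,t_1^{-l-1}t_2^{\,l-j}\,Y_M(u_{m+j}v,t_2).
\end{aligned}
$$
Binomials are expanded in nonnegative powers of the second summand. Given $a$, choose one $k$ for which (8) holds for $u$, for $v$, and for the finitely many nonzero $u_{m+j}v$. Put $P=(t_1-z)^k(t_2-z)^k$. Applying (8) to each term, coefficientwise in $z$, gives
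$$P\,K_M\,\mathcal Z(a,z)b=P\,\mathcal Z(a,z)\,K_B\,b=0,$$
since $B$ is a module.

Suppose that $K_M\mathcal Z(a,z)b\ne0$. Choose a nonzero term whose power of $z$ is lowest in its class modulo $\mathbb Z$. The corresponding term of $PK_M\mathcal Z(a,z)b$ is this term times $t_1^kt_2^k$, which is nonzero. This is a contradiction. Hence $K_M$ kills all coefficients of $\mathcal Z$, and $K_M=0$. ∎

**Lemma 4.** *Let $\mathcal Z:A\otimes B\to M\langle z\rangle$ be an intertwining operator whose coefficients span the module $M$. A linear map $f:M\otimes E\to\mathcal O_{n-1}$ satisfies* (W) *and* (D) *if and only if the map*
$$F(a\otimes b\otimes e)=f(\mathcal Z(a,z)b\otimes e)\in\mathcal O_{n-1}\langle z\rangle$$
*does.*

*Proof.* Write $g=(t-x)^kh$, where $h$ is the product of the other factors, and put $g_j=(t-y)^{k-j}h$. Taylor expansion in $z$ gives
$$v[g]_E\,e=\sum_{j\ge0}\tbinom kj(-z)^j\,v[g_j]_E\,e.\tag{9}$$

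Next expand $h=\sum_lh_l(t-y)^l$ at $y$, multiply (1) by $h_l$, and sum over $l$. Each coefficient in $z$ receives finitely many contributions. The left side becomes $\sum_j\binom kj(-z)^j$ times the action of $v[g_j]$ on $\mathcal Z(a,z)b$. The two terms on the right become the actions of $v[g]$ on $a$ and on $b$. Together with (9), this gives
$$F\big(v[g](a\otimes b\otimes e)\big)=\sum_{j\ge0}\tbinom kj(-z)^j\,f\big(v[g_j](\mathcal Z(a,z)b\otimes e)\big).$$
So (W) for $f$ implies (W) for $F$. The case $k=0$ gives the converse, because the coefficients of $\mathcal Z$ span $M$.

In the coordinates $(z,p)$, condition (D) for $F$ says three things: $\partial_z$ inserts $L_{-1}^{(i)}$, $\partial_y$ inserts $L_{-1}^{(i)}+L_{-1}^{(i+1)}$, and the derivative in a spectator inserts $L_{-1}$ there. (No condition is imposed at the fixed point $z_n$.) The first holds by the derivative property of $\mathcal Z$. The others are equivalent to (D) for $f$, because (1) gives
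$$L_{-1}\mathcal Z(a,z)b=\mathcal Z(L_{-1}a,z)b+\mathcal Z(a,z)L_{-1}b.\qquad∎$$

## 4. Proof of Theorem 2

**Construction.** Let $f\in\operatorname{Cor}(\dots,A\boxtimes B,\dots;W)$. By Lemma 4, the formal series $F(a\otimes b\otimes e)=f(\mathcal Y(a,z)b\otimes e)$ satisfy (W) and (D). By Lemma 1, each of them is an $R[z^{-1}]$-linear combination of the entries of a solution $\mathbf G$ of (6). The coefficients of these entries are values of $f$, so Lemma 2(a) gives (5). In particular, the series converge to analytic functions on $0<z<\rho(p)$ and may be differentiated termwise.

Each fibre of $\Delta_n\to\Delta_{n-1}$ is an interval in $z$ on which the linear equation (6) has no singularity. So $\mathbf G$ extends along the fibres, analytically in $(z,p)$. Hence each $F(\xi)$ has a unique analytic extension to the connected set $\Delta_n$. Conditions (W) and (D) persist by the identity theorem. This defines $\sigma_if$, and naturality is clear from the formula.

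**Injectivity.** If $\sigma_if=0$, then all coefficients of $f(\mathcal Y(a,z)b\otimes e)$ vanish. The coefficients of $\mathcal Y$ span $A\boxtimes B$, so $f=0$.

**Surjectivity.** Let $F\in\operatorname{Cor}(\dots,A,B,\dots;W)$. Lemmas 1 and 2(b) give expansions
$$F(a\otimes b\otimes e)=\sum_{s\in S}\sum_{\kappa<q}[a,b]_{s,\kappa}(e)\;z^{s-|a|-|b|}(\log z)^\kappa$$
on $0<z<\rho(p)$. The essential point is that $S$ and $q$ do not depend on $a,b,e$. By uniqueness of expansions, each $[a,b]_{s,\kappa}$ belongs to $\mathcal H=\operatorname{Hom}_{\mathbb C}(E,\mathcal O_{n-1})$, and the expansions satisfy (W) and (D) as formal series. Define
$$\mathcal Z(a,z)b=\sum_{s,\kappa}[a,b]_{s,\kappa}\,z^{s-|a|-|b|}(\log z)^\kappa,$$
and let $v_l$ act on $m\in\mathcal H$ by
$$(v_lm)(e)=-m\big(v[(t-y)^l]_E\,e\big).$$
By (9), condition (W) for $g=(t-x)^k(t-y)^l$ is exactly the identity (1) for $\mathcal Z$. Condition (D) gives $\mathcal Z(L_{-1}a,z)=\partial_z\mathcal Z(a,z)$.

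Let $M^s\subset\mathcal H$ be the span of all $[a,b]_{s,\kappa}$ with the given $s$, and put $M^s=0$ for $s\notin S$. The case $k=0$ of (1) shows that $v_lM^s\subset M^{s+d-l-1}$ for $v\in V_d$. Form the *external* direct sum $M=\bigoplus_{s\in S}M^s$, and regard $[a,b]_{s,\kappa}$ as an element of the summand $M^s$.

In the coefficient of $z^\lambda(\log z)^\kappa$ in (1), every term lies in the summand with $s=\lambda+|a|+|b|+d-k-l-1$. So (1) still holds in $M$, and the same is true of the derivative property. The set $S$ is a finite union of sets $s_0+\mathbb N$ lying in distinct classes modulo $\mathbb Z$. Giving $M^{s_0+j}$ degree $j$ defines an $\mathbb N$-grading compatible with the modes. In particular, $v_lm=0$ for $l\gg0$.

By Lemma 3, $M$ is a module, and so $\mathcal Z$ is an intertwining operator. By Lemma 4, the evaluation map $f_0(m\otimes e)=m(e)$ satisfies (W) and (D). By (F2), $\mathcal Z=\varphi\circ\mathcal Y$ for a homomorphism $\varphi:A\boxtimes B\to M$. Then $f=f_0\circ(\varphi\otimes1)$ is a correlator and $\sigma_if=F$. ∎

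## 5. Proof of Theorem 1

### Convergence and associativity

By (4) and Theorem 2, we have bijections
$$
\operatorname{Hom}_V(A(BC),W)\xrightarrow{\ \sigma_2\sigma_1\ }\operatorname{Cor}(A,B,C;W)\xleftarrow{\ \sigma_1\sigma_1\ }\operatorname{Hom}_V((AB)C,W),
$$
natural in $A,B,C,W\in\mathcal C$. At the configuration $(x,y,0)$ they send a homomorphism $\psi$ to
$$\langle\theta,\psi\,\mathcal Y(a,x)\mathcal Y(b,y)c\rangle
\quad\text{and}\quad
\langle\theta,\psi\,\mathcal Y(\mathcal Y(a,x-y)b,y)c\rangle,$$
for $0<y<x$ and for $0<x-y<y$, respectively.

Apply (5) with $f=\sigma_1\psi$. For the product, $z=y$ and $\rho=|x|$. For the iterate, $z=x-y$ and $\rho=|y|$. By (F3), each $f(\eta_\mu)$ is a finite sum of monomials $x^s(\log x)^\kappa$ in the first case, and $y^s(\log y)^\kappa$ in the second. So both series are finite sums of such monomials times good series. This proves (i).

By the Yoneda lemma there is a unique isomorphism $\alpha=\alpha_{A,B,C}$, natural in $A,B,C$, such that
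$$\sigma_2\sigma_1(\psi)=\sigma_1\sigma_1(\psi\alpha)\quad\text{for all }\psi.\tag{10}$$
For $\psi=1$, this is (2) for real $0<x-y<y$ with real logarithms, and this case already determines $\alpha$.

Under (3), both sides of (2) are holomorphic functions of $(\log x,\,y/x)$ on the convex domain $\mathbb C\times\{\lambda:|1-\lambda|<|\lambda|<1\}$. They agree on $\mathbb R\times(\frac12,1)$, hence everywhere. This proves (ii).

### Two successive collisions

A function $(\sigma_i\sigma_jf)(\xi)$ is the iterated sum of a double series, obtained by substituting two intertwining operators into $f$. Let $\zeta$ be the gap opened by $\sigma_j$, and let $z$ be the gap then opened by $\sigma_i$. Fix a real configuration for $f$, and let $\rho'$ be its radius in Theorem 2 for $\sigma_j$. For complex $\zeta$ with $0<|\zeta|<\rho'$, let $p(\zeta)$ be the configuration obtained by opening the first gap.

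**Lemma 5.** *Suppose that $0<\zeta_0<\rho'$, and that $0<z_0<\rho(p(\zeta))$ whenever $|\zeta|=\zeta_0$. Then the double series converges absolutely at $(z_0,\zeta_0)$.*

*Proof.* By (5), the series in $z$ equals
$$\sum_\mu\Psi_\mu(z,p(\zeta))\,(\sigma_jf)(\eta_\mu)(p(\zeta)).$$
Each second factor is a log series in $\zeta$ that converges absolutely for $0<|\zeta|<\rho'$. Each first factor is a finite sum of terms $z^s(\log z)^\kappa h(z,\zeta)$, with $h$ holomorphic near $\{|z|\le z_0\}\times\{|\zeta|=\zeta_0\}$. The Laurent series of $h$ converges absolutely at $(z_0,\zeta_0)$. Multiplying out gives an absolutely convergent double series.

It remains to identify this with the original double series. The coefficient of each power of $z$ in $h$ is rational in $\zeta$, with no poles in $0<|\zeta|<\rho'$. So in both double series, the coefficient of $z^s(\log z)^\kappa$ is a log series in $\zeta$ that converges on $(0,\rho')$. These two log series have the same sum, so they are equal. ∎

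### The pentagon

We first prove three identities of four-point correlators:
$$
\begin{aligned}
\sigma_2\sigma_1f&=\sigma_1\sigma_1\big(f\circ(\alpha_{A,B,C}\otimes1)\big)&&\text{for }f\in\operatorname{Cor}(A(BC),D;W),\\
\sigma_3\sigma_2f&=\sigma_2\sigma_2\big(f\circ(1\otimes\alpha_{B,C,D})\big)&&\text{for }f\in\operatorname{Cor}(A,B(CD);W),\\
\sigma_3\sigma_1f&=\sigma_1\sigma_2f&&\text{for }f\in\operatorname{Cor}(AB,CD;W).
\end{aligned}
\tag{11}
$$
By analyticity, it suffices to prove each near one point of $\Delta_4$. We use the following points.

| Identity | Point | $(z_0,\zeta_0)$ on the left | $(z_0,\zeta_0)$ on the right |
|---|---|---|---|
| first | $(13,12,10,0)$ | $(2,3)$ | $(1,2)$ |
| second | $(10,3,2,0)$ | $(2,3)$ | $(1,2)$ |
| third | $(11,10,1,0)$ | $(1,1)$ | $(1,1)$ |

In every case $\rho'=10$. On the circle $|\zeta|=\zeta_0$, we have $\rho(p(\zeta))=\zeta_0$ in the first two rows and $\rho(p(\zeta))\ge9$ in the third. So Lemma 5 applies to all six double series near these points.

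In the third identity, the two sides are the same double series summed in two orders. They are therefore equal.

In the first identity, take weight vectors $a,b,c$ and $e\in D\otimes W'$. The two series are
$$f\big(\mathcal Y(a,x)\mathcal Y(b,y)c\otimes e\big)
\quad\text{and}\quad
f\big(\alpha\,\mathcal Y(\mathcal Y(a,x-y)b,y)c\otimes e\big).$$
Here $f$ is evaluated at $(z_3,0)$, and $(x,y)=(z_1-z_3,\,z_2-z_3)$ is near $(3,2)$. By (F3), each coefficient inserted into $f$ lies in a single weight space of $A(BC)$. Group the terms of both series by this weight. The restriction of $f(\,\cdot\otimes e)$ to one weight space is an element of $(A(BC))'$, so corresponding groups have equal sums by (2).

The second identity follows by the same grouping, applied to the weight spaces of $B(CD)$ with $(x,y)=(z_2,z_3)$. This proves (11).

Now take $W=A(B(CD))$ and put $\tau_{ij}=\sigma_i\sigma_j\sigma_1$. This is a bijection from $\operatorname{Hom}_V(Q,W)$ to $\operatorname{Cor}(A,B,C,D;W)$, where $Q$ is the corresponding bracketing of $ABCD$. Using (10), (11) and the naturality of $\sigma_1$, we compute $\tau_{32}(1_W)$ in two ways:
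$$
\begin{aligned}
\tau_{32}(1_W)&=\tau_{22}(1\boxtimes\alpha_{B,C,D})
=\tau_{21}\big((1\boxtimes\alpha_{B,C,D})\,\alpha_{A,BC,D}\big)\\
&=\tau_{11}\big((1\boxtimes\alpha_{B,C,D})\,\alpha_{A,BC,D}\,(\alpha_{A,B,C}\boxtimes1)\big),\\[4pt]
\tau_{32}(1_W)&=\tau_{31}(\alpha_{A,B,CD})=\tau_{12}(\alpha_{A,B,CD})
=\tau_{11}(\alpha_{A,B,CD}\,\alpha_{AB,C,D}).
\end{aligned}
$$
Since $\tau_{11}$ is injective, (iii) follows. ∎
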